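\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\F}{\mathop{\mathbf{F}\vphantom{a}}\nolimits}
\newcommand{\G}{\mathop{\mathbf{G}\vphantom{a}}\nolimits}
\newcommand{\X}{\mathop{\mathbf{X}\vphantom{a}}\nolimits}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\tsys}{\mathfrak{T}}
\newcommand{\traces}{\mathrm{Tr}}
\newcommand{\autp}{\mathcal{P}}
\newcommand{\tm}{\mathcal{M}}
\newcommand{\spec}{\mathfrak{S}}
\newcommand{\menus}{\mathcal{S}}
\newcommand{\types}{\mathcal{R}}
\newcommand{\sel}{\mathrm{Sel}}
\newcommand{\skolem}{\textsc{Skolem}}
\newcommand{\etime}[1]{\mbox{$#1$-\textsc{ExpTime}}}
\newcommand{\espace}[1]{\mbox{$#1$-\textsc{ExpSpace}}}
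\newcommand{\fm}[1]{\mathsf{#1}}
\newcommand{\tk}[1]{\mathit{#1}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\ruler}{\mathrm{ruler}}
\newcommand{\reply}{\mathrm{reply}}

\title{Rita, Ranks, and Rulers:\\ The Exact Complexity of Computable Explanations\\ for HyperLTL Model-Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Winter and Zimmermann proposed to explain the verdict of a HyperLTL model checker by computable Skolem functions, and proved that the existence of such functions is decidable. We determine the complexity of this problem for every quantifier prefix.

Let $k\ge 2$ be the number of quantifier blocks, not counting a final universal one. The problem is \etime{(k+1)}-complete for even $k$ and \espace{k}-complete for odd $k$. If computable Skolem functions exist, then transducers with $(k+1)$-fold exponential delay and $(k+2)$-fold exponentially many states suffice, and neither tower can be lowered. For a fixed sentence, all bounds drop by one exponential and are again optimal. The previous algorithm had a tower of height $\frac{3}{2}k+O(1)$. Our results settle both complexity questions of Winter and Zimmermann: the $\forall^*\exists^*$ case is \etime{3}-complete, and explaining is provably harder than model-checking.
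\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subparagraph*{Prologue.}
Rita has to approve a new access-control system. The model checker has run overnight and reports that nothing leaks. But her form has a box labelled ``Reason''. So she asks for a program that turns any run of the system into one that looks the same from outside and hides a different secret. Such a program need not exist, she is told, but there is an algorithm for finding out. ``Will that take another night?'', she asks. Nobody in the room knows.
\medskip

Requirements like Rita's compare several executions of one system. They can be written in HyperLTL~\cite{CFKMRS}, which places quantifiers over traces in front of an LTL formula. With an observable proposition~$o$ and a secret one~$s$, hers reads
\[
\forall\pi\,\exists\pi'.\ \G(o_\pi\leftrightarrow o_{\pi'})\wedge\F(s_\pi\leftrightarrow\neg s_{\pi'}).
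\]
The program she asks for computes a Skolem function for $\pi'$. Winter and Zimmermann~\cite{WZ} put forward such functions as the general notion of explanation for HyperLTL. Counterexamples are covered too, since they are explanations for the negated sentence. A true sentence may lack computable Skolem functions, because a machine has to commit to each output letter after seeing a finite part of its input. The main theorem of~\cite{WZ} states that their existence is decidable, and that finite transducers with bounded delay can be constructed whenever they exist.

For a prefix of $k$ alternating quantifiers, that algorithm runs in $(k+\frac k2+c)$-fold exponential time for some constant~$c$, while model-checking needs only $(k-1)$-fold exponential space~\cite{FRS,Rabe}. Winter and Zimmermann ask whether explanations are inherently harder to obtain than the bare verdict. They also conjecture that their problem is \etime{3}-complete for $\forall^*\exists^*$-sentences.

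\subparagraph*{Our Contributions.}
We prove matching upper and lower bounds for all quantifier prefixes. The relevant parameter is the \emph{rank} of a sentence: the number of maximal blocks of like quantifiers that remain after deleting a final universal block, if there is one. For instance, $\forall\forall\exists$ and $\forall\exists\forall$ have rank two, and $\exists\forall\exists$ has rank three. Below rank two, every true sentence has a computable explanation. Table~\ref{tab} covers all other ranks.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & sentence is part of the input & fixed sentence (worst case)\\
\midrule
existence, $k$ even & \etime{(k+1)}-complete & \etime{k}-complete\\
existence, $k$ odd & \espace{k}-complete & \espace{(k-1)}-complete\\
delay of the transducers & $(k+1)$-fold exponential & $k$-fold exponential\\
states of the transducers & $(k+2)$-fold exponential & $(k+1)$-fold exponential\\
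\bottomrule
\end{tabular}
\caption{Computable Skolem functions for sentences of rank $k\ge2$. Each entry is both an upper and a lower bound. The lower bounds in the middle column hold for a fixed transition system.}
\label{tab}
\end{table}

This proves the conjecture and answers the question affirmatively. As anticipated in~\cite{WZ}, rank two is close to the results of Klein and Zimmermann on delay games~\cite{KZ,KZprompt}. The main work lies in the higher ranks.

For the upper bounds, we remove the innermost $\forall\exists$ alternation at the cost of two exponentials. The preceding existential block is made to output, along with its own traces, a positional strategy for the block being removed. The point is that this strategy can be chosen continuously in the outer inputs. Since the decision procedure never stores lookahead, it saves one exponential per removed pair over~\cite{WZ}.

For the lower bounds, we show that continuity acts like an additional, innermost universal quantifier. A continuous function commits to any finite part of its output after finitely many input letters. The universal side can wait for this to happen and then say which part of that output is to be checked. This adds one level to the usual tower of nested counters.

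%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. A quantity is \emph{$j$-fold exponential} in $n$ if it is at most $\exp_j(p(n))$ for a polynomial~$p$. The classes \etime{j} and \espace{j} are defined accordingly, and hardness for them refers to polynomial-time reductions.

\subsection{Words, Transition Systems, Automata, and Games}

The letters of a word $w$ are $w(0),w(1),\ldots$, and $w[0,i)$ is its prefix of length~$i$. We identify a tuple of equally long words with the corresponding word of tuples, and call its components \emph{tracks}. A partial function $f\colon\Sigma^\omega\to\Gamma^\omega$ is \emph{continuous} if for every $w$ in its domain and every $i$ there is a $j$ such that $f(w')[0,i)=f(w)[0,i)$ for all $w'$ in the domain with $w'[0,j)=w[0,j)$. If $f$ is total, then by compactness $j$ can be chosen independently of $w$. We refer to this as uniform continuity.

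A \emph{transition system} $\tsys$ is a finite directed graph without dead ends that has an initial vertex and whose vertices are labelled by sets of atomic propositions. Its \emph{traces} are the label sequences of the infinite paths from the initial vertex. They form the set $\traces(\tsys)$. By K\"onig's lemma, a word is a trace as soon as all its prefixes are prefixes of traces. We write $|\tsys|$ for the length of a description of $\tsys$.

A sequence of colors from a finite subset of $\mathbb N$ is \emph{accepting} if the largest color occurring infinitely often is even. A \emph{parity automaton} $\autp=(Q,\Sigma,q_I,\delta,\Omega)$ is always deterministic and complete. It accepts a word if the coloring $\Omega$ maps its run to an accepting sequence. We assume that the colors lie in $C=\set{0,\ldots,|Q|}$ and put $|\autp|=|Q|+|\Sigma|$. B\"uchi automata are nondeterministic. In a \emph{parity game}, Eve and Adam move a token along the colored edges of a graph, and Eve wins if the sequence of colors is accepting. An edge whose color we do not specify has color~$0$. A strategy is \emph{positional} if its choices depend only on the current vertex.

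\begin{proposition}\label{prop}\hfill
\begin{enumerate}
\item\label{p:ltl} Every LTL formula $\psi$ can be translated into a B\"uchi automaton with $2^{O(|\psi|)}$ states~\cite{VW}.
\item\label{p:det} Every B\"uchi automaton with $n$ states is equivalent to a parity automaton whose states have descriptions of length polynomial in $n$. The color of a state and its successor under a letter are computable in polynomial time from the state and the transitions of the B\"uchi automaton on that letter~\cite{Piterman}.
\item\label{p:games} The winner of a parity game with finitely many colors, on a finite or infinite graph, has a positional winning strategy. For a game of size $n$ with $c$ colors, the winner and such a strategy can be computed in time $n^{O(c)}$~\cite{EJ,Zielonka}.
\item\label{p:kamp} Every first-order sentence about infinite words, using the order and unary predicates, is equivalent to an LTL formula evaluated at the first position~\cite{Kamp,GPSS}.
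\end{enumerate}
\end{proposition}

\subsection{HyperLTL and Skolem Functions}

A HyperLTL sentence $\phi$ consists of a prefix of quantifiers $\exists\pi$ and $\forall\pi$ followed by an LTL formula $\psi$. The atoms of $\psi$ have the form $a_\pi$ for a proposition $a$ and a quantified variable $\pi$, and its temporal operators are $\X$ (next), $\U$ (until), $\F$ (eventually), and $\G$ (always). Under an assignment of traces to the variables, $a_\pi$ holds at position $i$ if $a$ belongs to the letter at position $i$ of the trace of $\pi$. We write $\tsys\models\phi$ if $\phi$ is true when its quantifiers range over $\traces(\tsys)$.

Suppose that each existential variable is given a function that maps traces for the universal variables quantified before it to a trace of $\tsys$. These are \emph{Skolem functions witnessing $\tsys\models\phi$} if $\psi$ holds whenever the universal variables are assigned arbitrary traces of $\tsys$ and the existential ones are assigned the resulting values. A function without arguments is viewed as a function on the unique infinite word over a one-letter alphabet.

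%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Problem Statement and Results}

A partial function $f\colon\Sigma^\omega\to\Gamma^\omega$ is \emph{computable} if some Turing machine, given any $w$ in the domain on a one-way input tape, writes $f(w)$ in the limit on a one-way output tape. A \emph{transducer} is a deterministic finite automaton whose transitions each read one letter and output a finite word. It \emph{implements} $f$ if it outputs $f(w)$ on every $w$ in the domain. It has \emph{delay} $d$ if, on these inputs, it has output between $i-d$ and $i$ letters after reading $i$ letters.\footnote{The transducers of~\cite{WZ} also recognize their domain. For Skolem functions, a product with subset automata for $\tsys$ achieves this. The resulting factor of at most $2^{|\tsys|\cdot|\phi|}$ affects none of our bounds.} Functions implemented by transducers are computable, and computable functions are continuous.

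We study the following problem.
\begin{quote}
$\skolem_k$: Given $\tsys$ and a sentence $\phi$ of rank $k$ with $\tsys\models\phi$, decide whether there are computable Skolem functions witnessing this.
\end{quote}
For $k=0$ there is nothing to compute. For $k=1$ the witnesses form a nonempty $\omega$-regular language, which contains an ultimately periodic word. So we fix $k\ge2$ from now on. Polynomials may depend on~$k$.

\begin{theorem}\label{thm:complexity}\hfill
\begin{enumerate}
\item $\skolem_k$ is \etime{(k+1)}-complete if $k$ is even and \espace{k}-complete if $k$ is odd. Hardness holds for a fixed transition system.
\item For every fixed sentence of rank $k$, the problem is in \etime{k} if $k$ is even and in \espace{(k-1)} if $k$ is odd. For some such sentence, it is complete for that class.
\end{enumerate}
The upper bounds do not need the promise $\tsys\models\phi$. The lower bounds respect it, and they hold for each individual quantifier prefix of rank $k$.
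\end{theorem}

\begin{theorem}\label{thm:size}\hfill
\begin{enumerate}
\item\label{s:upper} Let $\phi$ have rank $k$ and let $\tsys\models\phi$ be witnessed by continuous Skolem functions. Then it is witnessed by transducers whose delay is $(k+1)$-fold exponential in $|\tsys|+|\phi|$, and whose size and construction time are $(k+2)$-fold exponential. For fixed $\phi$, these bounds are $k$-fold and $(k+1)$-fold exponential in $|\tsys|$.
\item\label{s:lower} There are a system $\tsys$ and sentences $\phi_n$, $n\ge3$, of rank $k$ and size polynomial in $n$ with the following property. Computable Skolem functions witnessing $\tsys\models\phi_n$ exist, but every family of transducers implementing such functions contains one with at least $\exp_{k+2}(n)$ states and no delay below $\exp_{k+1}(n)$. The same holds for a fixed sentence and systems $\tsys_n$ of polynomial size, with the bounds $\exp_{k+1}(n)$ and $\exp_k(n)$.
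\end{enumerate}
\end{theorem}

Model-checking sentences with $k$ quantifier blocks is in \espace{(k-1)}~\cite{FRS,Rabe}. By Theorem~\ref{thm:complexity}, $\skolem_k$ is \espace{k}-hard for both parities of $k$. So the space hierarchy theorem gives an unconditional separation.

\begin{corollary}
For sentences with $k\ge2$ quantifier blocks, the last of which is existential, model-checking is in \espace{(k-1)}, but deciding the existence of computable Skolem functions is not.
\end{corollary}

\begin{remark}
Lemma~1 of~\cite{WZ} (in the numbering of the arXiv version) asserts that every computable function with closed domain can be computed with bounded delay. This is too strong, as $w\mapsto w(0)w(2)w(4)\cdots$ shows. We do not use that lemma. Theorem~\ref{thm:size} replaces given Skolem functions by \emph{other} ones that have bounded delay, so the main theorem of~\cite{WZ} stands as stated.
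\end{remark}

The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Eliminating Quantifiers Continuously}\label{sec:upper}

We first translate the problem into one about parity automata. Then we remove pairs of quantifier blocks from the inside out, until a single pair remains.

\subsection{Specifications}

A \emph{specification} $\spec=(X_1,Y_1,\ldots,X_m,Y_m,\autp)$ consists of $m\ge1$ pairs of alphabets and a parity automaton over $X_1\times Y_1\times\cdots\times X_m\times Y_m$. Its size is $|\spec|=|\autp|$. A \emph{solution} is a tuple of total continuous functions $f_i\colon(X_1\times\cdots\times X_i)^\omega\to Y_i^\omega$ such that $\autp$ accepts every \emph{outcome}
\[
\bigl(x_1,f_1(x_1),\ldots,x_m,f_m(x_1,\ldots,x_m)\bigr),\qquad x_i\in X_i^\omega .
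\]

\begin{lemma}\label{lem:spec}
From $\tsys$ and $\phi$ of rank $k$ one can construct a specification with $m=\lceil k/2\rceil$, and with $|X_1|=1$ if $k$ is odd, such that the following holds. Every solution restricts to Skolem functions witnessing $\tsys\models\phi$, and a solution exists if continuous Skolem functions do. The construction takes time doubly exponential in $|\tsys|+|\phi|$, and singly exponential in $|\tsys|$ for fixed $\phi$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of labels occurring in $\tsys$. Set aside the final universal block, if any, and prepend an empty universal block if $k$ is odd. Now $m$ pairs of blocks remain. A block of $l$ variables gets the alphabet~$\Lambda^l$. The automaton $\autp$ is to express the following: if all universal tracks are traces, then all existential tracks are traces, and the quantifier-free part $\psi$ holds for every choice of traces for the block set aside.

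By Proposition~\ref{prop}.\ref{p:ltl}, a B\"uchi automaton with $2^{O(|\phi|)}|\tsys|^{|\phi|}$ states checks that some choice for that block violates $\psi$. Determinize it, complement the result, and take the product with one subset automaton of $\tsys$ per track. Such a subset becomes empty, and then stays empty, exactly if the track is not a trace. Give a state color $0$ if the subset of a universal track is empty. Otherwise, give it color $1$ if the subset of an existential track is empty. In the remaining case keep its color. This yields $\autp$ within the stated bounds, and solutions restrict to Skolem functions.

Conversely, define $\rho\colon\Lambda^\omega\to\traces(\tsys)$ as follows. Traces are mapped to themselves. Any other word has a longest prefix that extends to a trace, and is mapped to one such trace, chosen depending only on that prefix. If two words agree on $i$ initial letters, so do their images, so $\rho$ is continuous. Applying $\rho$ to all arguments of continuous Skolem functions gives a solution.
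\end{proof}

We will let the first existential block announce how much lookahead is needed. Call a specification \emph{marked} if some letters of $Y_1$ are designated as \emph{flagged} and every accepted word has infinitely many flagged positions. Cutting after each flagged position splits such a word $w$ into \emph{segments} $w^0w^1w^2\cdots$, and we cut words on other tracks at the same places. A solution has \emph{gap} $g$ if all segments of all its outcomes have length at most~$g$. It is \emph{tame} if there are $0=p_0<p_1<\cdots$ such that
\begin{itemize}
\item the segments of every outcome occupy the intervals $[p_j,p_{j+1})$, and
\item for all $i$ and $j$, the first $p_j$ output letters of $f_i$ depend only on the first $p_{j+1}$ input letters.
\end{itemize}
So a tame solution looks one segment ahead. Its segments may grow without bound.

Given any specification $\spec$, let $\spec^{(0)}$ be the marked specification obtained by adding a flag bit to $Y_1$ and additionally requiring infinitely many flags. Its size is polynomial in $|\spec|$: the new automaton remembers the largest color $c$ since the previous flag, and shows $c+2$ at flagged positions and $1$ elsewhere.

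\begin{lemma}\label{lem:tame}
If $\spec$ has a solution, then $\spec^{(0)}$ has a tame solution. Erasing the flags turns every solution of $\spec^{(0)}$ into one of $\spec$.
\end{lemma}

\begin{proof}
Given $p_j$, uniform continuity of $f_1,\ldots,f_m$ provides a suitable $p_{j+1}>p_j$. Let $f_1$ flag exactly the positions $p_{j+1}-1$. The second claim is immediate.
\end{proof}

\subsection{Types and Selectors}

Fix a marked specification $\spec$ with automaton $\autp=(Q,\Gamma\times X_m\times Y_m,q_I,\delta,\Omega)$. Here $\Gamma$ is the product of the first $m-1$ pairs of alphabets, which is a singleton if $m=1$. As in the theory of delay games~\cite{KZ}, we summarize a finite input by what the last existential block can achieve on it.

Let $\menus$ be the set of nonempty subsets of $C\times Q$, and let $\types$ be the set of functions from $Q$ to $\menus$. Both sets are of exponential size in $|\spec|$. The \emph{type} of a pair of equally long words $w\in\Gamma^*$ and $u\in X_m^*$ is the following element $R(w,u)$ of $\types$. It maps $q$ to the set of all $(c,q')$ such that, for some $v\in Y_m^{|u|}$, the run of $\autp$ from $q$ on $(w,u,v)$ ends in $q'$, and $c$ is the largest color of a state entered on the way ($c=0$ for the empty word). The type of $(wa,ub)$ can be computed from the type of $(w,u)$ and the letters $a,b$.

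A \emph{chain} for $R_0R_1\cdots\in\types^\omega$ is a sequence $(c_0,q_0)(c_1,q_1)\cdots$ with $(c_0,q_0)=(0,q_I)$ and $(c_{j+1},q_{j+1})\in R_j(q_j)$ for all $j$. It is accepting if $c_0c_1\cdots$ is. The next remark is immediate from the definitions.

\begin{remark}\label{rem:chain}
Let $(w,u)=(w^0,u^0)(w^1,u^1)\cdots$ be a factorization into nonempty words, and let $R_j=R(w^j,u^j)$.
\begin{enumerate}
\item Every $v\in Y_m^\omega$ \emph{induces} a chain: $q_j$ is the state of $\autp$ after the first $j$ factors of $(w,u,v)$, and $c_j$, for $j>0$, is the largest color entered during the last of these. This chain is accepting if and only if $\autp$ accepts $(w,u,v)$.
\item Every chain is induced by its \emph{realization} $v^0v^1\cdots$, where $v^j$ is the lexicographically least word that witnesses $(c_{j+1},q_{j+1})\in R(w^j,u^j)(q_j)$.
\end{enumerate}
\end{remark}

A \emph{selector} is a function $\sigma\colon\menus\times\types\to C\times Q$ with $\sigma(S,R)\in S$ for all $S$ and $R$. A selector can be written down with exponentially many bits, so the set $\sel$ of selectors has doubly exponential size. Selectors $\sigma_0\sigma_1\cdots$ \emph{select} the chain for $R_0R_1\cdots$ that is given by
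\begin{equation}\label{eq:select}
S_0=\set{(0,q_I)},\qquad (c_j,q_j)=\sigma_j(S_j,R_j),\qquad S_{j+1}=R_j(q_j).
\end{equation}
Thus the state in which factor $j-1$ ends is chosen only when the type of factor $j$ is known.

\subsection{Removing the Innermost Pair}

Let $m\ge2$. Let $L'$ consist of those $(w,s)\in(\Gamma\times\sel)^\omega$ that have infinitely many flags and satisfy the following condition, in which $\sigma_j$ is the last letter of the segment $s^j$:
\begin{quote}
for every $u\in X_m^\omega$, the chain selected by $\sigma_0\sigma_1\cdots$ for $R(w^0,u^0)R(w^1,u^1)\cdots$ is accepting.
\end{quote}

\begin{lemma}\label{lem:buchi}
The complement of $L'$ is recognized by a B\"uchi automaton with exponentially many states in $|\spec|$, whose transitions on a given letter are computable in exponential time. A parity automaton $\autp'$ for $L'$ can be constructed in doubly exponential time.
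\end{lemma}

\begin{proof}
One part of the B\"uchi automaton accepts the words with finitely many flags. The other part guesses $u$ letter by letter. It stores $S_j$ and the type of the portion of $(w^j,u^j)$ read so far. At a flagged position it knows $R_j$ and reads $\sigma_j$, so it can carry out one step of~\eqref{eq:select}. It also guesses an odd color $c$ and a point from which on no $c_j$ exceeds $c$. It verifies this guess and checks that $c_j=c$ infinitely often. This takes $O(|\menus|\cdot|\types|\cdot|C|)$ states. As the alphabet has doubly exponential size, Proposition~\ref{prop}.\ref{p:det} and complementation give $\autp'$.
\end{proof}

Let $\spec'=(X_1,Y_1,\ldots,X_{m-1},Y_{m-1}\times\sel,\autp')$. This is a marked specification with $m-1$ pairs, where the flags are inherited from $\spec$. The next lemma is the heart of the upper bound. A solution of $\spec$ may use the entire history of $u$, whereas the selectors have to be produced without seeing $u$, and continuously in the other inputs. Positional determinacy of a game on an infinite graph achieves both.

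\begin{lemma}\label{lem:down}
If $\spec$ has a tame solution, then so does $\spec'$.
\end{lemma}

\begin{proof}
Let $(f_1,\ldots,f_m)$ be tame with respect to $p_0<p_1<\cdots$, and cut all words at these positions. Let $X=X_1\times\cdots\times X_{m-1}$. Each $x\in X^\omega$ determines a word $w\in\Gamma^\omega$, which consists of $x$ and the values of $f_1,\ldots,f_{m-1}$. By tameness, $w^j$ is a function of $x^0\cdots x^{j+1}$.

Consider the following parity game. Adam first picks $x^0$ and moves to the vertex $(x^0,\set{(0,q_I)})$. Round $j=0,1,\ldots$ starts in a vertex $(x^0\cdots x^j,S)$ and has two moves.
\begin{itemize}
\item Adam picks $x^{j+1}$, which determines $w^j$, and a type $R$ that equals $R(w^j,u^j)$ for some word $u^j$ of length $|w^j|$. He moves to $(x^0\cdots x^{j+1},S,R)$.
\item Eve picks $(c,q)\in S$ and moves to $(x^0\cdots x^{j+1},R(q))$ along an edge of color $c$.
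\end{itemize}

Eve wins this game as follows. In round $j$ she fixes a word $u^j$ that gives the type picked by Adam. In the limit this defines words $x$ and $u$, and hence $v=f_m(x,u)$. By tameness, $v^0\cdots v^{j-1}$ is determined by $x^0\cdots x^j$ and $u^0\cdots u^j$, which she knows in round $j$. So she can pick the element $(c_j,q_j)$ of the chain induced by $v$. These moves are legal by the definition of a chain. The chain is accepting by Remark~\ref{rem:chain}, since $(w,u,v)$ is an outcome of a solution.

By Proposition~\ref{prop}.\ref{p:games}, Eve has a positional winning strategy. For $x\in X^\omega$, let $\sigma_j(S,R)$ be its choice at $(x^0\cdots x^{j+1},S,R)$ if this triple is a vertex, and a fixed element of $S$ otherwise. Then $\sigma_j$ is a selector that depends only on $x^0\cdots x^{j+1}$. Let $s(x)$ carry the letter $\sigma_j$ throughout $[p_j,p_{j+1})$, and replace $f_{m-1}$ by $x\mapsto(f_{m-1}(x),s(x))$. The resulting $m-1$ functions satisfy both conditions of tameness, with the same $p_j$. In particular they are continuous.

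It remains to see that $(w,s(x))\in L'$. Given $u\in X_m^\omega$, let Adam play $x$ and the types $R(w^j,u^j)$. The positional strategy answers with exactly the chain~\eqref{eq:select}, which is therefore accepting.
\end{proof}

\begin{lemma}\label{lem:up}
Suppose $\spec'$ has a solution with gap $g$ that is implemented by transducers with delay $d$ and at most $K$ states. Then $\spec$ has a solution with gap $g$ that is implemented by transducers with delay $d+2g$ and at most $K^m(|\spec|+|\spec'|)^{O(m(d+g))}$ states. They can be constructed in time polynomial in this bound.
\end{lemma}

\begin{proof}
For $i<m$, keep the given transducers and erase the selectors from the output. On input $(x,u)$, let $(w,s)\in L'$ be the outcome of the given solution on $x$. Define $f_m(x,u)$ as the realization of the chain selected by $s$ for the types $R(w^j,u^j)$. This chain is accepting by the definition of $L'$. So all outcomes are accepted by $\autp$, by Remark~\ref{rem:chain}. The flags have not changed.

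The transducer for $f_m$ runs the $m-1$ given ones in parallel. It keeps its input and their outputs in queues of length $d+1$, so that letter $i$ of $(w,s,u)$ is available when input letter $i+d$ is read. From this stream it stores the last complete segment, say number $j-1$, together with $q_{j-1}$ and the available part of segment~$j$. When segment $j$ is complete, it computes $(c_j,q_j)$ by~\eqref{eq:select} and, if $j>0$, outputs $v^{j-1}$. It thus stores $m-1$ transducer states, one state of $\autp$, and $O(m(d+g))$ letters. Its output is never ahead of its input and at most $d+2g$ letters behind.
\end{proof}

\subsection{The Outermost Pair}

For $m=1$ we face a delay game. The following construction is that of Klein and Zimmermann~\cite{KZ}, and the bound on the gap parallels their bound for prompt eventualities~\cite{KZprompt}. We include the short proof in the form we need.

\begin{lemma}\label{lem:base}
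Let $\spec$ be a marked specification with $m=1$.
\begin{enumerate}
\item\label{b:game} Whether $\spec$ has a solution can be decided in exponential time. If it does, then one can construct in doubly exponential time a transducer implementing a solution with exponential delay and gap.
\item\label{b:word} If $|X_1|=1$, then $\spec$ has a solution if and only if $\autp$ accepts some word. In this case, one can construct in polynomial time a transducer implementing a solution with delay $0$ and gap $2|\spec|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{b:game}.) As $\Gamma$ is a singleton, we write $R(u)$ for types. Let $\types_\infty$ be the set of types of infinitely many words. Types are computed by a deterministic finite automaton with state set $\types$. Hence $\types_\infty$ is computable in exponential time, and by pumping it contains the type of every word of length $\ell=|\types|$.

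Consider the parity game that starts in $\set{(0,q_I)}$ and has the following moves. At $S\in\menus$, Adam picks $R\in\types_\infty$ and moves to $(S,R)$. There, Eve picks $(c,q)\in S$ and moves to $R(q)$ along an edge of color $c$. The game has exponential size and $|C|$ colors, so it can be solved in exponential time.

If $f$ is a solution, then Eve wins. When Adam picks $R_j$, she fixes a nonempty word $u^j$ of that type, so long that $u^0\cdots u^j$ determines the first $|u^0\cdots u^{j-1}|$ output letters of $f$. This is possible by uniform continuity and $R_j\in\types_\infty$. She then picks the element $(c_j,q_j)$ of the chain induced by $f(u^0u^1\cdots)$, which is accepting.

Conversely, a positional winning strategy of Eve extends to a selector $\sigma$. Cut the input into factors $u^j$ of length $\ell$, let $R_j=R(u^j)$, and output the realization $v^0v^1\cdots$ of the chain selected by $\sigma\sigma\cdots$. This chain is accepting, so we obtain a solution. A transducer implements it with delay $2\ell$ by storing two factors and one state of $\autp$.

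To bound the gap, note that $q_{j+1}$ and $v^j$ are functions of $q_j$, $u^j$, and $R_{j+1}$. Suppose that $|Q|\ell$ consecutive factors $v^j$ contain no flag. Then there are $i<j$ with $(q_i,R_i)=(q_j,R_j)$ and no flag in $v^i\cdots v^{j-1}$. On the input $u^0\cdots u^{i-1}(u^i\cdots u^{j-1})^\omega$, the output is $v^0\cdots v^{i-1}(v^i\cdots v^{j-1})^\omega$. It has only finitely many flags, which is impossible for a solution of a marked specification. So the gap is at most $(|Q|\ell+1)\ell$.

\ref{b:word}.) Here a solution is just an accepted word. If there is one, then one finds in polynomial time an accepted word $yz^\omega$ with $|y|,|z|\le|Q|$. Since $\spec$ is marked, $z$ contains a flag.
\end{proof}

\subsection{Complexity Analysis}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:complexity} and of Theorem~\ref{thm:size}.\ref{s:upper}]
Let $\spec$ be the specification from Lemma~\ref{lem:spec} and let $n=|\spec|$. Starting from $\spec^{(0)}$, put $\spec^{(i+1)}=(\spec^{(i)})'$ for $i<m-1$. By Lemma~\ref{lem:buchi}, the size and construction time of $\spec^{(i)}$ are $2i$-fold exponential in $n$.

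If there are continuous Skolem functions, then $\spec^{(m-1)}$ has a solution by Lemmas~\ref{lem:spec}, \ref{lem:tame}, and~\ref{lem:down}. If $\spec^{(m-1)}$ has a solution, then Lemmas~\ref{lem:base}, \ref{lem:up}, \ref{lem:tame}, and~\ref{lem:spec} yield transducers implementing Skolem functions. Hence continuous Skolem functions exist if and only if computable ones do, and this is the case if and only if $\spec^{(m-1)}$ has a solution.

If $k=2m$, then $\spec^{(m-1)}$ has $(k-2)$-fold exponential size. Lemma~\ref{lem:base}.\ref{b:game} decides the problem in time $(k-1)$-fold exponential in $n$.

If $k=2m-1$, then $m\ge2$, and by Lemma~\ref{lem:base}.\ref{b:word} we have to test the automaton of $\spec^{(m-1)}$ for nonemptiness. We construct only $\spec^{(m-2)}$ explicitly, which takes $(k-3)$-fold exponential time. By Lemma~\ref{lem:buchi} and Proposition~\ref{prop}.\ref{p:det}, the states and letters of the last automaton have descriptions of $(k-2)$-fold exponential length, and successors and colors can be computed within that bound. Now guess, letter by letter, a path to some state and a cycle through that state whose largest color is even. By Savitch's theorem, the problem is decidable in space $(k-2)$-fold exponential in $n$.

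In both cases, all $\spec^{(i)}$ have at most $(k-1)$-fold exponential size, and Lemma~\ref{lem:base} gives a solution of $\spec^{(m-1)}$, if there is one, with $(k-1)$-fold exponential delay and gap and at most $k$-fold exponentially many states. The $m-1$ applications of Lemma~\ref{lem:up} preserve these tower heights, and the construction takes $k$-fold exponential time.

Finally, $n$ is doubly exponential in $|\tsys|+|\phi|$, and singly exponential in $|\tsys|$ for fixed $\phi$. Substituting gives all claimed bounds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Matching Lower Bounds}\label{sec:lower}

All sentences in this section have the form
\[
Q_k\pi_k\cdots\exists\pi_3\,\forall\pi_2\,\exists\pi_1.\ \X\psi .
\]
The variables are numbered from the inside out, and $\pi_j$ is existential exactly if $j$ is odd. The operator $\X$ skips the label $\emptyset$ of the initial vertex, and we number the positions of a trace starting with $0$ \emph{after} that letter. A trace has five \emph{main tracks}: a table track and the bit tracks $\tk{chal}$, $\tk{choice}$, $\tk{in}$, and $\tk{out}$. It also has auxiliary tracks, introduced in Lemma~\ref{lem:impl}. Each track has a fixed finite alphabet, encoded by propositions. We write $z_j$ for the table track of $\pi_j$.

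The plan is as follows. The word $z_k$ describes a computation of a Turing machine with very long configurations. To expose an error in it, $z_{k-1}$ points at two positions and certifies their distance by a binary counter, which we call a ruler. To expose an error in that ruler, $z_{k-2}$ uses a shorter ruler, and so on. No variable is left to check $z_1$. This is done by a late challenge on $\pi_2$.

\subsection{Tables and Rulers}

Fix a one-tape alternating Turing machine $\tm$ all of whose computation paths reach an accepting or a rejecting state. Every configuration has a $0$-successor and a $1$-successor, and halting configurations are their own successors. A deterministic machine is one in which the two successors always coincide. A configuration is written as a word of \emph{cells}, which are tape symbols or pairs of a state and a tape symbol. As long as the head stays within this word, each cell of the $b$-successor is given by a fixed function $g_b$ of the old cell and its two neighbors, where any symbol other than a cell may stand for a missing neighbor. Let $g_=$ return the old cell unchanged. Let $\alpha$ be the initial configuration on the input at hand, without its trailing blanks~$\Box$.

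We use two \emph{formats}, each with a set $H$ of \emph{headers} and a set $\Delta$ of \emph{cells}. \emph{Rulers} have $H=\set{\#}$ and $\Delta=\set{0,1}$. \emph{Computations} have $H=\set{\#_0,\#_1,\#_=}$ and the cells of $\tm$. The alphabet $Z$ of the table track consists of all these symbols, an end mark $\$$, and a padding symbol $\circ$. A \emph{table} of a given format is a word in
\[
\circ^*\,(H\Delta^+)^+\,\$\,Z^\omega .
\]
The displayed factors from $H\Delta^+$ are its \emph{rows}. It \emph{starts} at its first header and \emph{ends} at its first $\$$.

Fix a format and any word $z\in Z^\omega$. Let $p^+$ be the first position after $p$ that carries a header or $\$$, with $p^+=\infty$ if there is none. If $z(p)$ is a cell and $z(p^+)$ is a header, then we define the letter $\nxt(p)$ expected in the following row.
\begin{itemize}
\item For rulers, $\nxt(p)=1-z(p)$ if $z[0,p)$ has a suffix in $\#1^*$, and $\nxt(p)=z(p)$ otherwise. This is binary increment with the least significant bit first.
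\item For computations, $\nxt(p)=g_b(z(p-1),z(p),z(p+1))$, where $z(p^+)=\#_b$ and $z(-1)=\circ$. So a header says whether its row is the $0$-successor, the $1$-successor, or a copy of the previous row.
\end{itemize}
For $p<e$, let $\bad(p,e)$ hold in $z$ if $z[0,p)$ contains no $\$$ and
\begin{itemize}
\item $z(p)$ is a header and $p^+\ne e$, or
\item $z(p)$ is a cell, $p^+<e$, $z(p^+)$ is a header, and $z(e)\neq\nxt(p)$.
\end{itemize}
This is expressed by a fixed first-order formula that refers only to positions up to $e$. We say that $z$ has a \emph{$D$-flaw at $p$} if $\bad(p,p+D)$ holds. A table has no $D$-flaw exactly if all its rows have length $D$ and each row but the first is obtained from the previous one as prescribed by $\nxt$.

A word is a \emph{well-formed ruler} if it is a table in ruler format whose first row is in $\#0^+$ and whose last row is the only one in $\#1^+$. It is a \emph{well-formed computation} if it is a table in computation format that starts at position $0$, its first row is a prefix of $\#_0\alpha\Box^\omega$, and its last row contains an accepting state (for odd $k$) or a rejecting state (for even~$k$).

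Given $N\ge3$, define
\[
D_0=N,\qquad D_j=D_{j-1}\cdot2^{D_{j-1}-1},\qquad\text{so that } D_j>\exp_j(N)\text{ for all } j\ge1 .
\]
The words $z_1,\ldots,z_{k-1}$ are read as rulers. The word $z_k$ is read as a computation, except in Subsection~\ref{subsec:size}. We call $z_j$ \emph{correct} if it is well-formed and has no $D_{j-1}$-flaw. A correct ruler on level $j$ lists all numbers with $D_{j-1}-1$ bits. So, if it starts at $p$, then it ends at $p+D_j$. Let $\ruler_j(p)$ be the correct ruler on level $j$ that starts at $p$ and has only $\circ$ after its end.

For $1\le j<k$, we say that $z_j$ is \emph{honest} if it equals
\[
\reply_j(z_{j+1})=\begin{cases}
\ruler_j(p)&\text{if $p$ is the least position at which $z_{j+1}$ has a $D_j$-flaw,}\\
\circ^\omega&\text{if $z_{j+1}$ has no $D_j$-flaw.}
\end{cases}
\]
Letter $i$ of the reply depends only on the letters of $z_{j+1}$ up to position $i+D_j$. Thus $\reply_j$ is continuous. Also, an honest $z_1$ has no $N$-flaw.

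\subsection{Late Challenges}

A \emph{challenge} is a position at which $\tk{chal}_{\pi_2}$ holds. It asks for a check of $z_1$ on one residue class modulo $N$. We implement this check twice: in the formula, for the results on a fixed system, and in the system, for the results on a fixed sentence. All later arguments are common to both variants.

\begin{lemma}\label{lem:impl}
Given $n\ge3$ and $\alpha$, one can construct a system $\tsys$ and quantifier-free formulas $\fm{pass}$ and $\fm{init}$ in time polynomial in $n+|\alpha|$, in each of the variants
\begin{itemize}
\item[\rm(I)] $N=(n+1)2^n$, and $\tsys$ does not depend on $n$ and $\alpha$,
\item[\rm(II)] $N=n$, and the two formulas do not depend on $n$ and $\alpha$,
\end{itemize}
such that the following holds.
\begin{enumerate}
\item\label{i:default} There is one content of the auxiliary tracks that yields a trace of $\tsys$ with every content of the main tracks. We call these traces \emph{default traces}.
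\item\label{i:sound} If an assignment of traces of $\tsys$ satisfies $\fm{pass}$ and its first challenge is at $r$, then $z_1$ has no $N$-flaw at any $p<r$ with $p\equiv r\pmod N$.
\item\label{i:complete} Given a trace for $\pi_2$, and main tracks for $\pi_1$ such that $z_1$ has no $N$-flaw, one can choose the auxiliary tracks of $\pi_1$, continuously in these data, so that the result is a trace of $\tsys$ and $\fm{pass}$ holds.
\item\label{i:init} If $z_k$ is a table in computation format, then $\fm{init}$ holds if and only if $z_k$ starts at $0$ and its first row is a prefix of $\#_0\alpha\Box^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(I) There is one auxiliary track, the clock, over $\set{\#,0,1}$. The system has a vertex for each combination of track letters, and an edge from every vertex, including the initial one, to each of these. The default clock is
\[
\bigl(\#\,\mathrm{bin}(0)\,\#\,\mathrm{bin}(1)\cdots\#\,\mathrm{bin}(2^n-1)\bigr)^\omega,
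\]
where numbers have $n$ bits, the least significant one first. A formula $\fm{clock}$ of polynomial size says that $\pi_1$ has this clock. It fixes the first $n+1$ letters and requires that the positions of $\#$ have period $n+1$. It further requires that a bit differs from the one $n+1$ steps later exactly if it follows $\#$ or follows a bit that changes from $1$ to $0$.

Two positions are congruent modulo $N$ exactly if the factors of length $2n+1$ of the default clock starting there are equal, since such a factor contains a $\#$ and the whole number after it. With $\gamma$ ranging over the clock letters, let
\[
\fm{same}=\bigwedge_{i\le 2n}\bigwedge_{\gamma}\Bigl(\X^i\gamma_{\pi_1}\leftrightarrow\bigl((\neg\tk{chal}_{\pi_2})\U(\tk{chal}_{\pi_2}\wedge\X^i\gamma_{\pi_1})\bigr)\Bigr).
\]
If $\fm{clock}$ holds and $r$ is the first challenge, then $\fm{same}$ holds at a position $p\le r$ exactly if $p\equiv r\pmod N$. Now take the following fixed first-order sentence with an extra unary predicate $P$: if there is a first challenge $r$, then no two consecutive $P$-positions $p<e\le r$ satisfy $\bad(p,e)$ in $z_1$. Translate it into LTL by Proposition~\ref{prop}.\ref{p:kamp}, substitute $\fm{same}$ for $P$, and conjoin $\fm{clock}$. The result is $\fm{pass}$. Items~\ref{i:default} and~\ref{i:sound} follow, and so does Item~\ref{i:complete} by choosing the default clock. The formula $\fm{init}$ spells out $\#_0\alpha$ and then demands blanks, in each case up to the end of the first row.

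(II) There are two auxiliary tracks. The first carries $\#_0\alpha\Box^\omega$ on every trace. So $\fm{init}$ is a fixed first-order condition, and hence a fixed LTL formula. The second is a bit track $\tk{resp}$.

Since $\bad(p,e)$ refers only to positions up to $e$, a fixed deterministic finite automaton accepts those finite words over $Z$, annotated with a predicate $P$, in which no two consecutive $P$-positions $p<e$ satisfy $\bad(p,e)$ in ruler format. In its first step, the system guesses a residue $a<N$, which it stores in its vertices but does not show in its labels. It generates arbitrary main tracks, counts positions modulo $N$, and runs the automaton on the table track, with $P$ being the residue class of $a$. It may always leave $\tk{resp}$ unset. It may set $\tk{resp}$ at position $r$ exactly if $r\equiv a\pmod N$ and the automaton accepts the word up to and including~$r$. This needs $O(N^2(|\alpha|+1))$ vertices.

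Default traces never set $\tk{resp}$. The formula $\fm{pass}$ says that $\tk{resp}_{\pi_1}$ holds at the first challenge, if there is one. Items~\ref{i:default} and~\ref{i:sound} are immediate. For Item~\ref{i:complete}, set $\tk{resp}$ at the first challenge $r$ and nowhere else. This is continuous. The result is the trace of a path that guesses $a\equiv r\pmod N$, or any $a$ if there is no challenge.
\end{proof}

In variant (II) the \emph{path} for $\pi_1$ anticipates the challenge. This is allowed, as only the trace has to be computed.

Using Proposition~\ref{prop}.\ref{p:kamp} and $\fm{init}$, we obtain formulas $\fm{wf}_j$ saying that $z_j$ is well-formed. For $2\le j\le k$, we also obtain formulas $\fm{hit}_j$ saying that $z_{j-1}$ is a table, starting at $p$ and ending at $e$, such that $\bad(p,e)$ holds in $z_j$. Apart from $\fm{init}$, these formulas are fixed. Define
\[
\fm{ok}_1=\fm{wf}_1\wedge\fm{pass},\qquad
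\fm{ok}_j=\fm{wf}_j\wedge\neg(\fm{ok}_{j-1}\wedge\fm{hit}_j)\quad(2\le j\le k).
\]
A single challenge tests only one residue class. Against a continuous function, this is as good as testing all of them.

\begin{lemma}\label{lem:late}
Let $f\colon\traces(\tsys)\to\traces(\tsys)$ be continuous, let $t$ be a default trace on which $\tk{chal}$ never holds, and let $d\in\mathbb N$. There is a default trace $t'$, equal to $t$ or obtained from it by setting $\tk{chal}$ at one position $r\ge d$, with the following property. If $\fm{ok}_1$ holds under $\pi_2\mapsto t'$ and $\pi_1\mapsto f(t')$, then $z_1$ is correct.
\end{lemma}

\begin{proof}
If the table track of $f(t)$ is correct or is not well-formed, take $t'=t$. Otherwise it has an $N$-flaw at some $p$. This fact depends on a finite prefix of $f(t)$. By continuity, it persists if $t$ is changed only at sufficiently late positions. Set $\tk{chal}$ at such a position $r$ with $r\ge d$, $r>p$, and $r\equiv p\pmod N$. Then $\fm{pass}$ fails by Lemma~\ref{lem:impl}.\ref{i:sound}, and so does $\fm{ok}_1$.
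\end{proof}

The next lemma carries this up through the levels. For an assignment of traces, let $A_j$ be the statement ``if $z_j$ is correct, then $\fm{ok}_j$ holds'', and let $B_j$ be its converse.

\begin{lemma}\label{lem:dispute}\hfill
\begin{enumerate}
\item\label{d:exists} If $\fm{pass}$ holds and $z_j$ is honest for all odd $j<k$, then $A_k$ holds for odd $k$ and $B_k$ holds for even $k$.
\item\label{d:forall} If $B_1$ holds and $z_j$ is honest for all even $j<k$, then $B_k$ holds for odd $k$ and $A_k$ holds for even $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $2\le j\le k$. First, $B_{j-1}$ implies $A_j$. Indeed, suppose that $z_j$ is correct and $\fm{ok}_j$ fails. Then $\fm{ok}_{j-1}$ and $\fm{hit}_j$ hold. By $B_{j-1}$, the ruler $z_{j-1}$ is correct, so its start and end are $D_{j-1}$ apart. Hence $\fm{hit}_j$ exhibits a $D_{j-1}$-flaw of $z_j$, a contradiction.

Second, if $z_{j-1}$ is honest, then $A_{j-1}$ implies $B_j$. Indeed, suppose that $\fm{ok}_j$ holds and $z_j$ is not correct. Being well-formed, $z_j$ has a least $D_{j-1}$-flaw, say at $p$. By honesty, $z_{j-1}=\ruler_{j-1}(p)$. So $\fm{hit}_j$ holds, and $\fm{ok}_{j-1}$ holds by $A_{j-1}$. This contradicts $\fm{ok}_j$.

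Now apply the two implications alternately. For Item~\ref{d:exists}, start from $A_1$, which follows from $\fm{pass}$. For Item~\ref{d:forall}, start from $B_1$.
\end{proof}

\subsection{Hardness}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:complexity}]
We use variant (I) for the first item and variant (II) for the second. Let $h=k$ in variant (I) and $h=k-1$ in variant (II), so that $D_{k-1}>\exp_h(n)$. We must show hardness for \espace{h} if $k$ is odd, and for \etime{(h+1)} if $k$ is even. The latter class equals alternating $h$-fold exponential space~\cite{CKS}. So let $\tm$ decide a complete problem of the class in $h$-fold exponential space, where $\tm$ is deterministic if $k$ is odd. Given an input, choose $n\ge3$ of polynomial size such that $\tm$ uses at most $\exp_h(n)$ cells. Then every configuration fits into a row of length $D=D_{k-1}$. Call a reachable configuration \emph{good} if $\tm$ accepts from it.

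\subparagraph*{The Sentence.}
A row is \emph{fresh} if its header is not $\#_=$. For even $k$, let $\fm{obey}$ express the following fixed first-order condition. If a fresh row of $z_k$ begins at $p$ and contains an existential state, then the next fresh row, if there is one, has the header $\#_b$, where $b$ is the $\tk{choice}$ bit of $\pi_{k-1}$ at $p$. Let $\fm{esc}=(\tk{out}_{\pi_1}\leftrightarrow\F\tk{in}_{\pi_2})$, and let $\phi$ be the sentence with
\[
\psi=\begin{cases}
\fm{esc}\vee\fm{ok}_k&\text{if $k$ is odd,}\\
\fm{esc}\vee\neg(\fm{ok}_k\wedge\fm{obey})&\text{if $k$ is even.}
\end{cases}
\]
The construction takes polynomial time. The system is fixed in variant (I), and the sentence is fixed in variant (II). The disjunct $\fm{esc}$ is the example of~\cite[Theorem~1]{WZ}. It guarantees $\tsys\models\phi$, because $\pi_1$ is chosen after $\pi_2$. By Theorem~\ref{thm:size}.\ref{s:upper}, it suffices to show that $\tm$ accepts if and only if there are continuous Skolem functions.

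\subparagraph*{If $\tm$ Accepts.}
For odd $j<k$, let $z_j=\reply_j(z_{j+1})$. If $k$ is odd, let $z_k$ be a correct table describing the accepting run. If $k$ is even, let the $\tk{choice}$ bit of $\pi_{k-1}$ at $p$ be $0$ if $z_k(p+1)\cdots z_k(p+D-1)$ is a reachable configuration with a good $0$-successor, and $1$ otherwise. All other bits on the main tracks of existential variables are $0$. Complete $\pi_1$ by Lemma~\ref{lem:impl}.\ref{i:complete}, and use default traces for the other existential variables. These functions are continuous, and Lemma~\ref{lem:dispute}.\ref{d:exists} applies to every resulting assignment.

For odd $k$, it shows that $\fm{ok}_k$ holds. For even $k$, suppose that $\fm{ok}_k$ and $\fm{obey}$ both hold. Then $z_k$ is correct. Its first row is good. Copies of good rows are good, and so are both successors of a good universal or halting row. After a good existential row, $\fm{obey}$ enforces a good successor. So all rows are good, although the last one is rejecting, a contradiction. Hence $\psi$ holds in both cases.

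\subparagraph*{If $\tm$ Rejects.}
Suppose that continuous Skolem functions exist. A \emph{standard assignment} is built from the outside in. Existential variables get the values of their Skolem functions. Each universal variable $\pi_j$ gets a default trace whose four bit tracks are $0$, with $z_j$ honest if $j<k$. For odd $k$, there is exactly one standard assignment $\Pi$, and its $z_k$ is not correct, since $\tm$ rejects.

For even $k$, there is one standard assignment for each choice of $z_k$, and the $\tk{choice}$ track of $\pi_{k-1}$ depends continuously on $z_k$. We build $z_k$ in stages. At each stage we have a finite sequence $y$ of rows whose last row is fresh, begins at some position $p$, and holds a configuration $\kappa$ that is not good. At first, $y$ is the initial row. Let $\kappa_b$ denote the $b$-successor of $\kappa$.
\begin{itemize}
\item If $\kappa$ is halting, then it is rejecting. We stop with $z_k=y\,\$\,\circ^\omega$.
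\item If $\kappa$ is universal, we append $\#_b\kappa_b$ for some $b$ such that $\kappa_b$ is not good.
\item If $\kappa$ is existential, let $b$ be the $\tk{choice}$ bit at $p$ that results from the word $y(\#_=\kappa)^\omega$. By continuity, there is an $i$ such that all words beginning with $y(\#_=\kappa)^i$ result in the same bit. We append $(\#_=\kappa)^i\#_b\kappa_b$. As $\kappa$ is not good, neither is $\kappa_b$.
\end{itemize}
The process stops because every path of $\tm$ halts. The resulting $z_k$ is correct, and its standard assignment $\Pi$ satisfies $\fm{obey}$.

For both parities, we now modify the tracks $\tk{in}$ and $\tk{chal}$ of $\pi_2$ in $\Pi$. Among the existential variables, this affects only $\pi_1$. By continuity, there is a $d$ such that changes at positions from $d$ on preserve the first $\tk{out}$ bit of $\pi_1$. If $k=2$, we take $d$ so large that they also preserve the $\tk{choice}$ bits of $\pi_1$ up to the end of $z_2$. Set $\tk{in}_{\pi_2}$ at position $d$ if the first $\tk{out}$ bit of $\pi_1$ is $0$, and leave it unset otherwise. Then apply Lemma~\ref{lem:late} with this $d$.

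In the resulting assignment, $\fm{esc}$ fails and $B_1$ holds. The words $z_2,\ldots,z_k$ are unchanged, and for even $k$ the formula $\fm{obey}$ still holds. By Lemma~\ref{lem:dispute}.\ref{d:forall}, $\fm{ok}_k$ fails if $k$ is odd and holds if $k$ is even. Either way $\psi$ is violated, a contradiction.

\subparagraph*{Other Prefixes.}
Every prefix of rank $k$ arises from ours by inserting variables that do not occur in $\psi$. This changes neither the truth of the sentence nor the existence of continuous Skolem functions, as one sees by assigning a fixed trace to the new variables.
\end{proof}

\subsection{Delay and Size}\label{subsec:size}

\begin{proof}[Proof of Theorem~\ref{thm:size}.\ref{s:lower}]
We now read $z_k$ as a ruler too, and call it well-formed only if, in addition, it starts at position $0$. So a correct $z_k$ ends at position $D_k$. The machine $\tm$ and the word $\alpha$ play no role and are fixed arbitrarily. Lemmas~\ref{lem:late} and~\ref{lem:dispute} hold with the same proofs. Let
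\[
\fm{copy}=\Bigl(\tk{out}_{\pi_1}\leftrightarrow\bigl((\neg\$_{\pi_k})\U(\$_{\pi_k}\wedge\tk{in}_{\pi_2})\bigr)\Bigr)\wedge\G(\tk{in}_{\pi_2}\leftrightarrow\X\tk{out}_{\pi_1}).
\]
If $z_k$ is correct and $\beta$ is the $\tk{in}$ track of $\pi_2$, then $\fm{copy}$ says that the $\tk{out}$ track of $\pi_1$ is
\begin{equation}\label{eq:copy}
\beta(D_k)\,\beta(0)\,\beta(1)\,\beta(2)\cdots .
\end{equation}
Take $\psi=\fm{ok}_k\wedge\fm{copy}$ for odd $k$, and $\psi=\fm{ok}_k\rightarrow\fm{copy}$ for even $k$.

To obtain Skolem functions, use honest replies on the odd levels below $k$, and $\ruler_k(0)$ on level $k$ if $k$ is odd. Let $\pi_1$ output~\eqref{eq:copy} and complete it by Lemma~\ref{lem:impl}.\ref{i:complete}. Use default traces for the other existential variables. By Lemma~\ref{lem:dispute}.\ref{d:exists}, these are continuous Skolem functions. So computable ones exist.

Now consider any transducers implementing Skolem functions. Take the standard assignment as in the previous proof, with $z_k=\ruler_k(0)$ if $k$ is even. For $\beta\in\set{0,1}^\omega$, obtain $\Pi_\beta$ from it by writing $\beta$ on the $\tk{in}$ track of $\pi_2$ and recomputing $\pi_1$. We claim that the $\tk{out}$ track of $\pi_1$ in $\Pi_\beta$ is~\eqref{eq:copy}.

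For any $d$, apply Lemma~\ref{lem:late} to the trace of $\pi_2$ in $\Pi_\beta$. The resulting assignment satisfies $\psi$ and the premises of Lemma~\ref{lem:dispute}.\ref{d:forall}. For even $k$, that lemma gives $\fm{ok}_k$, and so $\fm{copy}$ holds. For odd $k$, both $\fm{ok}_k$ and $\fm{copy}$ hold, and the lemma shows that $z_k$ is correct. In either case the $\tk{out}$ track is~\eqref{eq:copy}. The modified trace of $\pi_2$ agrees with the original one before position $d$, and $d$ is arbitrary. So the claim follows by continuity.

The inputs of the transducer for $\pi_1$ in the assignments $\Pi_\beta$ differ only in $\beta$. Consider the moment at which it has read the initial letter and the positions $0,\ldots,D_k-1$. It cannot have output position $0$, which contains $\beta(D_k)$. Hence it has read $D_k+1$ letters and has output either nothing or just the initial letter. So its delay is at least $D_k$. Suppose that two different values of $\beta[0,D_k)$ lead to the same state and the same output so far. Continuing both by $0^\omega$ gives the same complete output, contrary to~\eqref{eq:copy}. So there are at least $2^{D_k-1}$ states.

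Finally, $D_k-1\ge\exp_k(N)$. This is at least $\exp_{k+1}(n)$ in variant (I), and it equals at least $\exp_k(n)$ in variant~(II).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Related Work}

The problem, its decidability, and the sufficiency of bounded-delay transducers are due to Winter and Zimmermann~\cite{WZ}. Their algorithm first builds a tower of equivalence relations, one per quantifier, and then solves a game with hierarchical information~\cite{PR}, which costs a further exponential per existential variable. We pay for both at once.

For one alternation, continuous Skolem functions are strategies in delay games. These games were introduced by Hosch and Landweber~\cite{HL}. Holtmann, Kaiser, and Thomas~\cite{HKT} showed that constant lookahead suffices, and Filiot and Winter~\cite{FW} studied the synthesis of computable functions from more general specifications. Klein and Zimmermann determined the complexity and the necessary lookahead. Both are exponential for parity automata~\cite{KZ}, doubly exponential for nondeterministic automata, and triply exponential for LTL~\cite{KZprompt}. Our bounds on time and delay at rank two are the counterparts of the last two results. The memory needed by strategies in delay games is studied in~\cite{WZfinite}.

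Several of our tools have earlier sources. Types and the game in Lemma~\ref{lem:base} come from~\cite{KZ}. Repeating a configuration until the opponent has committed to a move is a device from the lower bounds of~\cite{KZ,KZprompt}, and our late challenges develop the error claims used there for LTL. Writing a positional strategy on the input and then determinizing is the classical way of removing alternation from automata (see~\cite{EJ,MS}). Kupferman and Vardi~\cite{KV} use alternation removal to eliminate processes one at a time in delay-free distributed synthesis. Nested counters go back to Stockmeyer~\cite{Stockmeyer}, and were used for quantified temporal logic by Sistla, Vardi, and Wolper~\cite{SVW}. What we add is an elimination step that preserves continuity, and a counter hierarchy whose replies are all continuous and whose lowest level is checked by continuity alone.

Strategies have also been used to certify $\tsys\models\phi$ itself. Coenen et al.~\cite{CFST} gave a sound game for $\forall^*\exists^*$-sentences, which Beutner and Finkbeiner~\cite{BF} made complete by means of prophecies. Extensions to arbitrary prefixes through imperfect information are due to Winter and Zimmermann~\cite{WZproph} and to Beutner and Finkbeiner~\cite{BFpartial}. Prophecies reveal information about the infinite future, so the resulting Skolem functions need not be computable. Games without prophecies and without delay capture only some of the computable ones. Neither kind of game therefore decides the problem studied here.

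%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

We have determined, for every quantifier prefix, the complexity of deciding whether a HyperLTL verdict has a computable explanation, together with the tower heights of the delay and the size of such explanations. For prefixes that alternate and end existentially, explaining is strictly harder than model-checking. In return, a final universal block does not change the complexity of explaining, although it adds an exponential to that of model-checking.

We have not tried to optimize the polynomials at the top of the towers. Also, our fixed sentences are built for the reduction. It would be useful to know whether standard information-flow requirements are as hard.

\subparagraph*{Epilogue.}
Rita now knows that, for requirements with her quantifier prefix, a second night is not always enough. She is lucky, though. Her system never looks at the secret, and the transducer that flips it fits in the box.

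\end{document}
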